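# Beyond the quartic limit: the maximal anharmonicity of a single-well inductively shunted artificial atom

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine how anharmonic an inductively shunted artificial atom can be while its potential remains a single well. For the kinemon and unimon Hamiltonian at its flux sweet spots, we prove that the anharmonicity stays below 33.47% of the qubit frequency, a limit previously seen numerically. We then exceed this limit with ordinary Josephson junctions attached to the taps of one coil. The circuit has no charge dispersion and operates at a sweet spot of every loop flux. With ideal coupling, two junctions approach 48%, three give more than 43% already at moderate parameters, and longer coils approach 2/3. We prove that 2/3 is the optimal bound for all convex and all symmetric single-well potentials. The results are analytical.

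---

The transmon obtains its immunity to charge noise at the price of an anharmonicity of a few percent [1]. An inductive shunt removes this trade-off, because it makes all levels independent of the offset charge [2]. Kalacheva *et al.* used such a shunt in the kinemon [3], keeping the potential single-well to avoid tunnel splittings that depend exponentially on the Josephson energy. They measured anharmonicities of up to 301 MHz.

The best single-well designs known to us cancel the quadratic part of the potential and leave a quartic well. This was proposed by Zorin and Chiarello [4] and underlies the quarton [5] and the unimon [6]. The anharmonicity is then about one third of the qubit frequency, and Duda *et al.* found numerically that this value appears to be an upper bound for the common Hamiltonian of these devices [7]. Larger ratios are obtained by introducing a barrier, as in fluxonium [8]. A recent alternative is the triangular well [9], whose ideal ratio is $-0.31$. Higher Josephson harmonics have also been synthesized theoretically from series elements, for diodes [10] and multi-well qudits [11].

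In this work, we prove the limit observed in Ref. [7], construct a single-well circuit that nearly doubles it, and show that no convex or symmetric single well does better. Our only numerical inputs are values of elementary functions and published eigenvalues of power-law wells.

We adopt the convention $E_C=2e^2/C$ of Ref. [3] and consider

$$
\hat{\mathcal H}=-E_C\,\partial_\varphi^2+U(\varphi),\qquad \varphi\in\mathbb R. \tag{1}
$$

The levels are $E_0<E_1<\dots$, and $\hbar\omega_{mn}=E_n-E_m$. The absolute and relative anharmonicities are

$$
\alpha=\hbar(\omega_{12}-\omega_{01}),\qquad \eta=\alpha/\hbar\omega_{01}.
$$

For $U\propto|\varphi|^p$, the ratio $\eta$ is a number $\eta_p$ that depends only on $p$ (Table I).

**TABLE I.** Eigenvalues of $-\partial_x^2+|x|^p$ [12, 13] and the resulting relative anharmonicity. The last row is the square well.

| $p$ | $\lambda_0$ | $\lambda_1$ | $\lambda_2$ | $\eta_p$ |
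|---|---|---|---|---|
| 2 | 1 | 3 | 5 | 0 |
| 4 | 1.06036 | 3.79967 | 7.45570 | 0.3347 |
| 6 | 1.14480 | 4.33860 | 9.07308 | 0.4824 |
| 8 | 1.22582 | 4.75587 | 10.24495 | 0.5550 |
| $\infty$ | $\pi^2/4$ | $\pi^2$ | $9\pi^2/4$ | $2/3$ |

A general even well can be compared with these through its local exponent $p(\varphi)=1+\varphi U''/U'$.

**Theorem 1.** *Let $U$ be even and twice continuously differentiable for $\varphi>0$. Suppose that $U'>0$ and $1\le p_-\le p(\varphi)\le p_+<\infty$ there. Then, for every $E_C$,*

$$
\eta_{p_-}\le\eta\le\eta_{p_+},
$$

*and both inequalities are strict unless $p(\varphi)$ is constant.*

The proof, given in Apps. A and B, is nonperturbative. Related questions on level spacings have been studied for quarkonium potentials [14].

At its two sweet spots, a single-junction kinemon or unimon has $U=E_L(\varphi^2/2+b\cos\varphi)$ with $b=\pm E_J/E_L$. For $E_J\le E_L$, its exponent satisfies $1\le p(\varphi)\le4$ (App. B). Therefore

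$$
\eta<\eta_4\approx0.3347 \tag{2}
$$

for every capacitance. The bound is approached at half flux with $E_J=E_L\gg E_C$.

The next result limits all possible improvements of this kind. A flux applied to a linear shunt tilts $U$ linearly, so convexity of $U$ is the condition for the atom to remain single-well at every bias.

**Theorem 2.** *Let $U\to\infty$ as $|\varphi|\to\infty$. If $U$ is convex, or if it is even and nondecreasing in $|\varphi|$, then $\eta\le2/3$.*

No symmetry is needed in the convex case, so the bound also holds away from sweet spots. The proof is in App. C. It builds on the variational method that Ashbaugh and Benguria [15] and Lavine [16] used to bound the first gap alone. The additional ingredient for a ratio of two gaps is the three-level sign lemma of App. A.

Theorem 1 indicates that the quartic term should be cancelled together with the quadratic one. At a current-free sweet spot, no network of junctions shunted by uncoupled inductors can do this (App. E). That includes networks of kinetic-inductance wires. Mutual inductance removes the obstruction.

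We therefore take a coil of $N$ identical, perfectly coupled sections with one end grounded. Junction $m$ connects ground to the tap after section $m$. All sections link the same flux, so this junction sees $m$ times the phase of the first one:

$$
U=\tfrac12E_L\varphi^2-\sum_{m=1}^N E_{Jm}\cos\big[m(\varphi+\varphi_\mathrm e)\big]. \tag{3}
$$

Here $E_L=\Phi_0^2/4\pi^2L$, $L$ is the self-inductance of one section, and $\varphi_\mathrm e$ is the external flux phase per section. The capacitance $C$ is the total referred to the first tap. The case $N=1$ is the kinemon circuit.

We set $\varphi_\mathrm e=\pi$ and choose

$$
E_{Jm}=\frac{2c_m}{m^2}E_L,\qquad c_m=\binom{2N}{N-m}\Big/\binom{2N}{N}. \tag{4}
$$

The ratios $E_{Jm}/E_L$ are $(4/3,\,1/12)$ for $N=2$ and $(3/2,\,3/20,\,1/90)$ for $N=3$. By the binomial theorem, the curvature is a shifted de la Vallée Poussin kernel,

$$
U''=E_L\Big[1+2\sum_{m=1}^N(-1)^mc_m\cos m\varphi\Big]
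=E_L\,\frac{4^N}{\binom{2N}{N}}\sin^{2N}\frac\varphi2\ \ge0. \tag{5}
$$

The potential is thus convex on the whole line, and its bottom is proportional to $\varphi^{2N+2}$.

To describe a common error in the junction critical currents, we define $S_J=\sum_m\partial\ln\omega_{01}/\partial\ln E_{Jm}$. A transmon has $S_J\approx1/2$.

**Theorem 3.**

*(a) For the atom of Eqs. (3) and (4), $\eta\to\eta_{2N+2}$ as $E_L/E_C\to\infty$, and $\eta_{2N+2}\to2/3$ as $N\to\infty$. The constant in Theorem 2 is therefore optimal.*

*(b) For $N=3$ and $E_L=20E_C$,*

$$
\eta>0.43,\qquad \alpha>0.54\,E_C,\qquad 1.22\,E_C<\hbar\omega_{01}<1.74\,E_C .
$$

*(c) There is a sequence of tapped-coil atoms with convex potentials, each junction loop biased at $0$ or $\pi$, along which $\eta\to2/3$ and $S_J\to0$.*

The proof is in App. D. As an example of (b), take $C\approx26$ fF and $L\approx2.7$ nH, so that $E_C/h=3$ GHz and $E_L/h=60$ GHz. The junctions then have $E_{Jm}/h=90$, $9$ and $0.67$ GHz. The qubit frequency lies between 3.6 and 5.3 GHz, and $\alpha/h>1.6$ GHz. This is more than five times the largest anharmonicity in Ref. [3], and the ratio $\eta$ exceeds the limit (2).

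Both noise protections of the kinemon survive. Every node is connected to ground through the coil, so the charge dispersion of all levels vanishes exactly. Time-reversal symmetry makes the transition frequencies stationary with respect to each of the $N$ loop fluxes separately. Neither property requires perfect coupling. The bounds in (b) and the single minimum also persist for sufficiently small leakage inductance (App. E).

The cost is a tighter fabrication tolerance. The Hellmann–Feynman theorem gives $|S_J|\le2\sum_mE_{Jm}/\hbar\omega_{01}$, which at fixed $N$ grows no faster than a power of $E_L/E_C$. However, the flat bottom results from a cancellation, and we expect the three-junction example to be much more sensitive than a transmon and to need junction trimming. Part (c) shows that the common-mode sensitivity is not fundamental, but it requires many taps. Planar spirals have already served as qubit shunts [17] and are natural candidates for the coil. We have not estimated their loss or leakage for this circuit, and we make no claim about coherence times.

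In conclusion, the one-third limit is a strict property of the single-junction circuit, while the limit for convex or symmetric single wells is two thirds. A tapped coil passes the first limit with two junctions and approaches the second as junctions are added, with no charge dispersion and no first-order flux sensitivity. An experimental test remains to be done.

## Data Availability

No experimental or simulated data were generated.

## Appendix A: Response of the anharmonicity to the potential

In Apps. A–D we set $\hbar=E_C=1$ and often write $x$ for $\varphi$. We work either on the line or on an interval with Dirichlet walls. The eigenfunctions $\psi_n$ are real and normalized. Define

$$
f=\omega_{12}\psi_0^2-\omega_{02}\psi_1^2+\omega_{01}\psi_2^2\equiv\sum_{n=0}^2\gamma_n\psi_n^2 .
$$

The weights satisfy

$$
\sum\gamma_n=\sum\gamma_nE_n=0,\qquad \sum\gamma_nE_n^2=\omega_{01}\omega_{12}\omega_{02}.
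$$

In particular, $\int f=0$. First-order perturbation theory gives

$$
\delta\eta=\omega_{01}^{-2}\int f\,\delta U\,dx. \tag{A1}
$$

We also use the hypervirial identity

$$
\big\langle 2G'(E_n-U)-GU'+\tfrac12G'''\big\rangle_n=\big[G\psi_n'^2\big]_{\rm walls}. \tag{A2}
$$

It follows by integrating the derivative of $G[\psi'^2+(E-U)\psi^2]-G'\psi\psi'+G''\psi^2/2$. On the line its right side is zero. If $U$ has jumps, $U'$ is read as a measure.

**Lemma.** *At the node $z$ of $\psi_1$ we have $f(z)>0$. Moving away from $z$ in either direction, $f/\psi_1^2$ decreases strictly and then, possibly, increases strictly. Hence $f$ has at most two zeros on each side of $z$. If $f$ is negative near the end of that side, it has exactly one.*

*Proof.* Positivity at $z$ follows from $\psi_0(z)\neq0$. By reflection it suffices to treat $x>z$. By Sturm's interlacing theorem, $\psi_2$ has exactly one node $z'>z$. Choose signs so that $\psi_0,\psi_1,\psi_2>0$ beyond $z'$. The Wronskians are

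$$
W_{mn}=\psi_m\psi_n'-\psi_n\psi_m'=\omega_{mn}\int_x\psi_m\psi_n ,
$$

where the integral runs to the right end of the domain.

Thus $W_{01}>0$ for $x\ge z$, and $W_{02},W_{12}>0$ for $x\geq z'$. On $(z,z')$, $W_{12}$ increases from $W_{12}(z)=-\psi_2(z)\psi_1'(z)>0$, so it is positive there too. Put

$$
u=\frac{\psi_2}{\psi_0},\qquad \bar u(x)=\frac{\int_x u\,\psi_0\psi_1}{\int_x\psi_0\psi_1}=\frac{\omega_{01}W_{12}}{\omega_{12}W_{01}}>0 .
$$

Differentiation gives

$$
\Big(\frac f{\psi_1^2}\Big)'=\frac{2\omega_{12}\psi_0W_{01}}{\psi_1^3}\,(u\bar u-1).
$$

On $(z,z']$ we have $u\le0$, so the derivative is negative. Beyond $z'$, $u$ is positive and strictly increasing because $W_{02}>0$. Its tail average $\bar u$ is then positive and increasing as well. Hence $u\bar u-1$ crosses zero at most once. ∎

## Appendix B: Comparison with power-law wells

*Proof of Theorem 1.* For even $U$ we have $z=0$. Let $F(x)=\int_x^\infty f$, so that $F(0)=F(\infty)=0$. By the lemma and Rolle's theorem, $F$ is negative near $0$ and has at most one zero in $(0,\infty)$.

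Equation (A2) with $G=x$, summed with weights $\gamma_n$, gives $\int f\,(2U+xU')=0$. Integrating by parts,

$$
\int_0^\infty F\,(p+2)\,U'\,dx=0. \tag{B1}
$$

So $F$ changes sign exactly once, from negative to positive, at some point $x_*$.

The variable $\ell=\ln(x^3U')$ satisfies $d\ell/d\ln x=p+2$. We can therefore describe the potential by the inverse function $\ln x=\sigma(\ell)$, with $\sigma'=1/(p+2)$. For $r=p_+$ or $r=p_-$, define even potentials $U_t$, with $U_t(0)=0$, by

$$
\sigma_t=\sigma+t\,d,\qquad d(\ell)=\frac{\ell}{r+2}-\sigma(\ell),\qquad 0\le t\le1 .
$$

Then $U_0=U$ up to a constant, and $U_1=|x|^r/r$. The exponent $p_t$ stays in $[p_-,p_+]$, because $1/(p_t+2)$ is a convex combination of $1/(p+2)$ and $1/(r+2)$. At fixed $x$,

$$
\partial_tU_t'=-(p_t+2)\,U_t'\,d .
$$

Uniformly in $t$, the potentials grow at least linearly, while $U_t$ and $\partial_tU_t$ are polynomially bounded. The eigenfunctions thus decay exponentially, uniformly in $t$, and Eq. (A1) applies along the path. Using Eq. (B1) for $U_t$ to subtract the value $d_*$ of $d$ at $x_*$, we obtain

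$$
\frac{d\eta}{dt}=-\frac{2}{\omega_{01}^2}\int_0^\infty F\,(p_t+2)\,U_t'\,(d-d_*)\,dx .
$$

For $r=p_+$, $d$ is nonincreasing, so $F(d-d_*)\le0$ everywhere and $d\eta/dt\ge0$. For $r=p_-$ the signs are reversed. The derivative is nonzero unless $d$ is constant, that is, unless $p\equiv r$. ∎

*Proof of Eq. (2).* For $|b|\le1$ we have $U'>0$ on $x>0$ and $U''\ge0$, so $p\ge1$. The condition $p\le4$ reads

$$
2x+b\,(x\cos x-3\sin x)\ge0 .
$$

It is linear in $b$, so it suffices to check $b=\pm1$. For $b=-1$, the left side is at least $x+3\sin x\ge0$. For $b=1$, the function $x-3\sin x/(2+\cos x)$ vanishes at $0$ and has derivative $(1-\cos x)^2/(2+\cos x)^2\ge0$. Since $p\not\equiv4$, Theorem 1 gives the strict bound. ∎

## Appendix C: The bound two thirds

The levels on the line are limits of Dirichlet levels on growing intervals. After rescaling, it is therefore enough to prove Theorem 2 on $[-1,1]$. A constant potential has levels in the ratio $1:4:9$ and $\eta=2/3$. We show that it maximizes $\eta$. Put

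$$
F(x)=\int_x^1f,\qquad \Pi_\pm=\sum_n\gamma_n\psi_n'(\pm1)^2 ,
$$

so that $f=\Pi_\pm(1\mp x)^2+o\big((1\mp x)^2\big)$ near the walls.

### 1. Even single wells

Consider even potentials that are nondecreasing in $|x|$ and satisfy $0\le U\le M$. This class is convex and compact in $L^1$, and $\eta$ is continuous on it, so a maximizer $U$ exists. Write $U=M\int\mathbf 1_{|x|>c}\,d\nu(c)$, with $\nu$ a probability measure on $[0,1]$.

By Eq. (A1), $U$ maximizes the linear functional $\int fU=2M\int F\,d\nu$ over the class, with $f$ held fixed. So $\nu$ is supported where $F$ attains its maximum $F_{\max}$ on $[0,1]$. We have $F_{\max}\geq0$ because $F(0)=F(1)=0$. At interior points of the support, $f=-F'=0$.

Equation (A2) with $G=x$ now gives $\Pi_+=-2MF_{\max}$. If $F_{\max}>0$, then $f<0$ near the wall. If $F_{\max}=0$, the same holds because $F\le0$ and $f$ has finitely many zeros.

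By the lemma, $f$ changes sign exactly once on $(0,1)$, from positive to negative. Hence $F<0$ on $(0,1)$. The measure $\nu$ is then carried by the endpoints, and $U$ is constant. Since $M$ is arbitrary, this proves the even case.

### 2. Convex wells

Consider convex potentials with $U(0)=0$ and $|U'|\le M$. This class is convex and compact in the uniform norm. Let $U$ be a maximizer.

*The maximizer is linear.* Up to a constant, $U=M\int|x-c|\,d\nu(c)$, with $\nu$ a probability measure on $[-1,1]$. Define $R(c)=\int f(x)|x-c|\,dx$. Then

$$
R'=-2F,\qquad R''=2f,\qquad R(-1)=-R(1)=\int xf,\qquad R'(\pm1)=0.
$$

As before, $\nu$ is supported where $R$ attains its maximum $R_{\max}\ge0$. Hence $\int fU=\int FU'=MR_{\max}$, and $F=0$ on the interior support of the measure $U''$. For any $x_0$, integration by parts then gives

$$
\int f\,(x-x_0)\,U'=\int FU'+\int(x-x_0)F\,U''=MR_{\max}.
$$

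Equation (A2) with $G=x\pm1$ yields $\Pi_\pm=-\tfrac32MR_{\max}$.

If $R_{\max}>0$, then $f<0$ near both walls. If $R_{\max}=0$, then $R\le0$ and $R=R'=0$ at both walls, which again forces $f<0$ near them. By the lemma, $f$ has the sign pattern $(-,+,-)$.

Thus $R'$ is first negative and then positive, and $R$ has no interior maximum. It follows that $U=sx$. By reflection we may take $s\ge0$.

*The slope vanishes.* As $s\to\infty$, the level spacings become those of a linear potential with one wall, and $\omega_{01}\to\infty$. The Airy zeros $2.338$, $4.088$ and $5.521$ give $\eta\to-0.18$. For large $M$, the maximizer therefore has $s<M$.

Both endpoints then carry mass of $\nu$, so $R(1)=R(-1)$ and $\int xf=0$. If $x_1,x_2$ are the two zeros of $f$, this gives

$$
\int x^2f=\int(x-x_1)(x-x_2)f<0. \tag{C1}
$$

Suppose that $s>0$, and let $X_n=\langle x\rangle_n$. Equation (A2) with $G=1-x^2$ gives

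$$
5s\langle x^2\rangle_n=s+4E_nX_n. \tag{C2}
$$

The relation $\sum\gamma_nX_n=0$ says that the three points $(E_n,X_n)$ are collinear, with slope $(X_1-X_0)/\omega_{01}$. Summing Eq. (C2) with weights $\gamma_n$ therefore gives

$$
5s\int x^2f=4(X_1-X_0)\,\omega_{12}\,\omega_{02}. \tag{C3}
$$

It remains to show that $X_1-X_0=d\omega_{01}/ds$ is positive for $s>0$. This step is essentially Lavine's [16].

Suppose that $X_1=X_0$ at some $s>0$. Then $\psi_1^2-\psi_0^2$ is orthogonal to $1$ and $x$. Because $\psi_1/\psi_0$ is monotone, its sign pattern must be $(+,-,+)$, so $\langle x^2\rangle_1>\langle x^2\rangle_0$. Equation (C2) then gives $X_0>0$. But $X_0=dE_0/ds\le0$, since $E_0$ is concave and even in $s$.

So $d\omega_{01}/ds$ never vanishes for $s>0$, and it is positive because $\omega_{01}\to\infty$. Equation (C3) now contradicts Eq. (C1). Hence $s=0$. Letting $M\to\infty$ completes the proof of Theorem 2. ∎

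## Appendix D: Spectrum of the tapped-coil atom

We shift $U$ so that $U(0)=0$. We use a standard consequence of the min–max principle: if convex potentials converge to a confining potential or to a square well, then each of their eigenvalues converges.

### 1. Proof of Theorem 3(a)

Equation (5) gives $U=AE_L\varphi^{2N+2}[1+O(\varphi^2)]$, with a constant $A>0$ that depends only on $N$. Set $\varphi=(AE_L)^{-1/(2N+4)}x$ and rescale the energy so that the kinetic term is $-\partial_x^2$. As $E_L\to\infty$, the potential converges locally uniformly to $x^{2N+2}$. As $N\to\infty$, the latter converges to the square well. ∎

### 2. Proof of Theorem 3(b)

The potential is

$$
U=20\Big[\tfrac12x^2+\tfrac32\cos x-\tfrac3{20}\cos2x+\tfrac1{90}\cos3x-\tfrac{49}{36}\Big],\qquad U''=64\sin^6\tfrac x2 .
$$

We replace its tails by steeper ones, apply Theorem 1, and bound the error of the replacement. At $a=9/4$, to five decimal places,

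$$
(U,\,U',\,U'',\,U''')/20=(0.26942,\ 0.77463,\ 1.72648,\ 2.47516).
$$

*Comparison potential.* Let $\tilde U$ be the even $C^2$ function that equals $U$ on $[0,a]$ and has $\tilde U''=U''(a)(x/a)^4$ for $x>a$. Tildes denote its spectral quantities.

Put $\chi=x\tilde U''-5\tilde U'$. On $(0,a)$,

$$
\chi'=U''\,[3x\cot(x/2)-4],
$$

which changes sign once, from positive to negative. Also $\chi(0)=0$, $\chi(a)>0$, and $\chi$ is constant beyond $a$. So $\chi\ge0$ for all $x>0$. The exponent of $\tilde U$ is therefore at least 6, and it is bounded. Theorem 1 gives

$$
\tilde\omega_{12}\ge1.482\,\tilde\omega_{01}. \tag{D1}
$$

*Level estimates.* The inequality $\tilde U''\le x^6$ gives $\tilde U\le x^8/56$. Since $\chi\ge0$, $\tilde U$ is a convex function of $x^6$. Its tangent at $x=\pi/2$, where $U=0.45179$ and $U'=2.08259$, gives $\tilde U\ge0.03629\,x^6-0.0935$.

The levels of the potential $kx^p$ are $k^{2/(p+2)}\lambda_n$, so Table I yields

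$$
0.40<\tilde E_0<0.549,\qquad 1.80<\tilde E_1<2.13,\qquad \tilde E_2<4.59. \tag{D2}
$$

*Size of the replacement.* Let $D=\tilde U-U$ and $y=\max(|x|-a,0)$. The ratio $U''/x^4$ decreases on $[a,\pi]$, and $U''\le U''(\pi)$ everywhere. Hence $D\ge0$.

Since $|U''''|\le20\times4.8$, Taylor's theorem gives $U''(a+y)\ge U''(a)+U'''(a)y-48y^2$. Subtracting this from $\tilde U''$ and integrating twice,

$$
D\le20\,\big(0.1\,y^3+0.371\,y^4+0.031\,y^5+0.003\,y^6\big). \tag{D3}
$$

*Tail moments.* Consider any of the three lowest states, of energy $E$, in the convex potential $V=U+tD$ with $0\le t\le1$. By Eq. (D2), $E<4.59<V(a)$. Also $V'(a)>15.49$. Let $M_k=\langle y^k\rangle$ for $k\geq1$, and let $M_0$ be the probability that $|x|>a$.

Equation (A2) with $G=x$ gives $\langle xV'\rangle\le2E$, and hence $aV'(a)M_0\le2E$.

For $x>a$, convexity gives $V'\ge V'(a)$ and $V-E\ge V'(a)y$. Equation (A2) with $G=y^k\operatorname{sgn}x$ and $k\ge3$ therefore gives

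$$
(2k+1)\,V'(a)\,M_k\le\tfrac12k(k-1)(k-2)\,M_{k-3}.
$$

Taking $k=3$ and $k=6$, we find $M_3<0.00159\,E$ and $M_6<0.67^3M_3$. By Hölder's inequality, $M_k\le0.67^{k-3}M_3$ for $3\le k\le6$. Equation (D3) then gives $dE/dt=\langle D\rangle<0.0116\,E$.

Integrating over $t$ and using Eq. (D2),

$$
0\le\tilde E_0-E_0<0.007,\qquad 0\le\tilde E_1-E_1<0.025,\qquad 0\le\tilde E_2-E_2<0.054 .
$$

*Conclusion.* Equation (D2) gives $1.25<\tilde\omega_{01}<1.73$, so $1.22<\omega_{01}<1.74$. With Eq. (D1),

$$
1+\eta\ge\frac{1.482\,\tilde\omega_{01}-0.054}{\tilde\omega_{01}+0.007}>1.43,\qquad
\alpha\ge0.482\,\tilde\omega_{01}-0.061>0.54 .\qquad ∎
$$

### 3. Proof of Theorem 3(c)

For $0<w<\pi$, take $E_{Jm}=2E_Lc_m|\cos mw|/m^2$. Bias loop $m$ at $0$ or $\pi$ according to whether $\cos mw$ is positive or negative. Then

$$
U''=\tfrac12E_L[K_N(\varphi-w)+K_N(\varphi+w)]\ge0,\qquad K_N(\varphi)=\frac{4^N}{\binom{2N}N}\cos^{2N}\frac\varphi2 .
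$$

As $N\to\infty$ we have $c_m\to1$, and the Fourier series of the Josephson part converges uniformly. The limiting potential is convex, vanishes for $|\varphi|<w$, and has slope $\pi E_L$ for $w<\varphi<2\pi-w$.

Use the coordinate $x=\varphi/w$ and the energy unit $w^{-2}$, and choose $\pi E_L=w^{-7/2}$. The slope of the walls becomes $w^{-1/2}$, and the inductive term becomes $w^{1/2}x^2/2\pi$. Let $w\to0$, with $N$ so large that the uniform error is below $w$. The potential tends to the square well, so $\eta\to2/3$.

By the Hellmann–Feynman theorem,

$$
S_J=\frac{\langle U_J\rangle_1-\langle U_J\rangle_0}{\omega_{01}},\qquad U_J=U-\frac{w^{1/2}x^2}{2\pi}.
$$

The moments $\langle x^2\rangle_n$ stay bounded because the eigenfunctions decay uniformly. So the second term of $U_J$ does not contribute in the limit.

The levels $E_0$ and $E_1$ are the lowest of their parity. They are therefore concave functions of a factor $\lambda>0$ multiplying $U$. They converge to square-well levels that do not depend on $\lambda$, so their derivatives $\langle U\rangle_n$ at $\lambda=1$ tend to zero. Hence $S_J\to0$. ∎

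## Appendix E: Magnetic coupling

### 1. Uncoupled inductors cannot cancel the quartic term

Consider a network of sinusoidal junctions and uncoupled linear inductors in which the inductors connect all nodes. Suppose that its potential minimum carries no branch currents, so that each junction sits at $0$ or $\pi$.

The Hessian is $Q(u,v)=\sum_ek_e\,\Delta_eu\,\Delta_ev$, where $\Delta_e$ is the difference of node phases across branch $e$. Inductors have $k_e>0$, and junctions have $k_e=\pm E_{J,e}$. Cancelling the quadratic term of the qubit mode means that $Q\ge0$ has one nonconstant null vector $u$.

The identity $(a-b)^4=4(a-b)(a^3-b^3)-3(a^2-b^2)^2$ gives

$$
\sum_ek_e(\Delta_eu)^4=4Q(u,u^3)-3Q(u^2,u^2)=-3Q(u^2,u^2).
$$

The quartic coefficient of the potential along $u$ is therefore

$$
-\frac1{24}\sum_{\rm junctions}k_e(\Delta_eu)^4=\frac1{24}\Big[\sum_{\rm inductors}k_e(\Delta_eu)^4+3Q(u^2,u^2)\Big]>0 .
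$$

The potential is even, so relaxing the other modes changes it only at sixth order. The quartic term cannot vanish.

### 2. Leakage inductance and stray capacitance

Let the taps have an arbitrary positive definite capacitance matrix $\mathsf C$ and the inductance matrix

$$
\mathsf L=L(\mathbf m\mathbf m^T+\epsilon\Lambda),\qquad \mathbf m=(1,\dots,N)^T,
$$

where $\Lambda$ is positive definite. The potential on $\mathbb R^N$ is

$$
W=\tfrac12E_L\,\mathbf x^T(\mathbf m\mathbf m^T+\epsilon\Lambda)^{-1}\mathbf x-\sum_mE_{Jm}\cos(x_m+m\pi+\delta_m),
$$

where $\delta_m$ are flux offsets.

*Exact protections.* For every $\epsilon>0$, the unitary $\exp(i\,\mathbf n_g\cdot\mathbf x)$ removes all offset charges, as in Ref. [2]. Inversion of $\mathbf x$ reverses all the $\delta_m$. Every nondegenerate level is thus even in $\boldsymbol\delta$ and stationary at $\boldsymbol\delta=0$, where we now work.

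*Convergence of the spectrum.* Write $\mathbf x=\mathbf m\varphi+\boldsymbol\xi$ with $\mathbf m^T\Lambda^{-1}\boldsymbol\xi=0$, and put $\mu=\mathbf m^T\Lambda^{-1}\mathbf m$. The magnetic energy becomes

$$
\frac{E_L}{2}\,\frac{\mu}{\mu+\epsilon}\,\varphi^2+\frac{E_L}{2\epsilon}\,\boldsymbol\xi^T\Lambda^{-1}\boldsymbol\xi .
$$

Let $C=\mathbf m^T\mathsf C\mathbf m$ and $y=\mathbf m^T\mathsf C\mathbf x/C$. The kinetic energy separates in the coordinates $(y,\boldsymbol\xi)$, and $y-\varphi$ is linear in $\boldsymbol\xi$. With $U$ from Eq. (3) and a constant $c$ independent of $\epsilon\le1$,

$$
\Big|W-U(y)-\frac{E_L}{2\epsilon}\boldsymbol\xi^T\Lambda^{-1}\boldsymbol\xi\Big|\le c\,\big[\epsilon^{1/4}(1+y^2)+\epsilon^{-1/4}|\boldsymbol\xi|^2\big].
$$

The Hamiltonian therefore lies between two separable operators. Their $y$ parts have levels converging to those of Eq. (1). Their $\boldsymbol\xi$ parts are oscillators with frequencies of order $\epsilon^{-1/2}$, whose zero-point energies differ by $O(\epsilon^{1/4})$.

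By the min–max principle, $\omega_{01}$ and $\omega_{12}$ converge to their ideal values as $\epsilon\to0$. The strict inequalities of Theorem 3(b) thus hold for all sufficiently small $\epsilon$.

*Single minimum.* Multiply all $E_{Jm}$ by $1-\zeta$, with $\zeta>0$ small enough to preserve those inequalities. Then $U''\ge\zeta E_L$.

Every stationary point of $W$ lies in a convex tube $|\boldsymbol\xi|\le c'\epsilon$. In this tube, the $\varphi\varphi$ entry of the Hessian is at least $\zeta E_L-O(\epsilon)$, the mixed entries are $O(1)$, and the $\boldsymbol\xi$ block is positive and of order $1/\epsilon$. The Hessian is thus positive definite there for small $\epsilon$, and $W$ has exactly one stationary point, its minimum.
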